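# A short proof of the universal jump in the inverse-square Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya recently proved that every ferromagnetic Ising chain with $r^2J_r\to B\in(0,\infty)$ satisfies $2\beta_cB\,m(\beta_c)^2=1$. We give a short proof under the same hypothesis, using only textbook facts about ferromagnets. The main point is that three free-energy estimates, taken with their sharp constants, force Griffiths' inequality to be asymptotically an equality in long free intervals. No analysis of interfaces is needed to obtain this.

## 1. Introduction

Let $J_r\in[0,\infty)$, $r\ge1$, and assume only that
$$r^2J_r\to B\in(0,\infty).$$
Spins $\sigma_x=\pm1$ on $\mathbb Z$ have Gibbs weight
$$\exp\Big(\beta\sum_{x<y}J_{y-x}\sigma_x\sigma_y+h\sum_x\sigma_x\Big).$$
Let $m(\beta)$ be the right derivative of the pressure at $h=0$, and let $\beta_c=\inf\{\beta:m(\beta)>0\}$.

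**Theorem.** *We have $0<\beta_c<\infty$ and $2\beta_cB\,m(\beta_c)^2=1$. In particular $m(\beta_c)>0$.*

### Previous results

Thouless [3] predicted a jump in the magnetization, and the equality agrees with the scaling theory of Anderson, Yuval and Hamann [4]. Fröhlich and Spencer [5] proved that the inverse-square chain orders. Simon and Sokal [6] made Thouless's argument rigorous under an additional clustering assumption.

Building on [7], Aizenman, Chayes, Chayes and Newman [8] proved that $m(\beta)>0$ implies $2\beta Bm(\beta)^2\ge1$. Wang, Li, Chen and Yao [11] extended this to irregular couplings. Imbrie and Newman [9] proved that the chain orders when $2\beta B>1$ and $J_1$ is large, and asked whether equality holds at $\beta_c$. Duminil-Copin, Garban and Tassion [10] gave short renormalization proofs of the inequality and of the ordering criterion.

The Theorem is the main result of Bhattacharya [1]. The sequel [2] takes it as an input, and I know of no other proof. The continuous-time companion and the response bounds of [1] are not treated here.

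### What is new

The contribution of this paper is a simpler proof. It has three parts. Write $S_I=\sum_{x\in I}\sigma_x$, and write $\langle\cdot\rangle_\Lambda$ for the zero-field state on a finite set $\Lambda$ with free boundary conditions.

**Proposition A.** *For every $\beta\in(0,\infty)$,*
$$\limsup_{N\to\infty,\ N\text{ even}}N^{-2}\big\langle S_{[1,N]}^2\big\rangle_{[1,N]}\ge m(\beta)^2 .$$

**Proposition B.** *Let $\beta_*\in(0,\infty]$, with the convention $m(\infty)=1$. If $2\beta_*Bm(\beta_*)^2>1$, then $m(\beta)>0$ for some $\beta<\beta_*$.*

**Proposition C** (first proved in [8]). *If $m(\beta)>0$, then $2\beta Bm(\beta)^2\ge1$.*

*Proof of the Theorem.* Proposition C gives $\beta_c\ge1/(2B)$, and Proposition B with $\beta_*=\infty$ gives $\beta_c<\infty$. Since $m$ is nondecreasing and right-continuous, Proposition C gives $2\beta_cBm(\beta_c)^2\ge1$. By Proposition B, strict inequality would give order below $\beta_c$. ∎

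The main simplification is the proof of Proposition A. Its counterpart in [1] assumes $2\beta Bm^2>1$. There it is proved by taking scaling limits of spin profiles, showing that they have bounded variation, and excluding their jumps with a Gaussian four-functions estimate. We instead bound the boundary free energy with the sharp coefficient $\beta Bm^2$, where [1] uses $\beta B$. The resulting lower bound on correlations matches Griffiths' upper bound exactly. This removes all those steps and works at every $\beta$, including $\beta_c$. Parts (i) and (ii) of Lemma 1, and the idea of selecting good scales, come from [1] and are proved here in full.

Proposition B follows from Proposition A by the block argument of [10], which we adapt from cluster densities above $3/4$ to arbitrary densities. This replaces the facing layers, the dilution lemma and the appeal to [9] in [1].

Proposition C is cited in [1]. We include a short proof, so that no earlier theorem about inverse-square models is used.

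## 2. Standard facts

The following hold for every summable, translation-invariant, nonnegative interaction [12–15].

**(F1) Correlation inequalities.** In nonnegative fields, products of spins have nonnegative expectations and covariances. Their expectations therefore increase with the couplings and fields (GKS). Increasing functions are positively correlated (FKG).

**(F2) The plus state.** The pressure $p(h)$ exists and is the same for free and plus boundary conditions. The finite-volume plus states decrease to a translation-invariant, mixing Gibbs measure $\langle\cdot\rangle^+_h$. The function $M(h)=\langle\sigma_0\rangle_h^+$ is the right derivative of $p$, so $m=M(0)$. It is nondecreasing and right-continuous in $h\ge0$ and in $\beta$.

**(F3) Lee–Yang.** The function $M$ extends from $(0,\infty)$ to a holomorphic function on $\{\operatorname{Re}h>0\}$ with $\operatorname{Re}M\ge0$. Indeed, by the circle theorem, the mean magnetization of a free interval is an average of terms $(1+\zeta e^{-2h})/(1-\zeta e^{-2h})$ with $|\zeta|=1$. These have positive real part and are locally uniformly bounded, so Vitali's theorem applies.

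**(F4) Random clusters.** Close each edge $\{x,y\}\subset\Lambda$ independently with probability $e^{-2\beta J_{|x-y|}}$, reweight by $2^{\#\text{clusters}}$, and call the resulting law $\phi_{\Lambda,\beta}$. Giving the clusters independent fair signs produces $\langle\cdot\rangle_\Lambda$. For $W\subset\Lambda$, conditionally on all edges not inside $W$, the edges inside $W$ stochastically dominate $\phi_{W,\beta}$.

We also use Jensen's inequality in the following form. If multiplying a Gibbs weight by $e^X$ changes the partition function and state from $Z,\langle\cdot\rangle$ to $Z',\langle\cdot\rangle'$, then
$$\langle X\rangle\le\log Z'-\log Z\le\langle X\rangle'. \tag{1}$$

When $\beta$ is fixed, write $K_r=\beta J_r$, $b=\beta B$ and $g(r)=\langle\sigma_0\sigma_r\rangle_0^+$. By GKS and mixing,
$$0\le\langle\sigma_x\sigma_y\rangle_\Lambda\le g(|x-y|),\qquad g(r)\to m^2. \tag{2}$$
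Since $r^2K_r\to b$, every sequence $f(r)$ with a finite limit $a$ satisfies
$$\sum_{r\ge1}\min(r,N)K_rf(r)=(ab+o(1))\log N. \tag{3}$$

## 3. Free intervals: proof of Proposition A

Fix $\beta$. Let $Z(N)$ be the free zero-field partition function of $[1,N]$, and put
$$p=p(0),\qquad D(N)=Np-\log Z(N).$$
A subscript $R$ on $Z$, $p$ or $M$ refers to the *truncated model*, in which all couplings at distances greater than $R$ are set to zero.

**Lemma 1.**

(i) *For $N\ge R$, $\ \log Z_R(N)\le\log Z(R)+(N-R)p_R$.*

(ii) *As $R\to\infty$, $\ p-p_R\ge(bm^2-o(1))/R$.*

(iii) *As $N\to\infty$, $\ D(N)\le(bm^2+o(1))\log N$.*

*Proof.* (i) Adding a spin at $0$ to the interval $[1,n]$ gives
$$\frac{Z_R(n+1)}{Z_R(n)}=\Big\langle2\cosh\sum_{r=1}^{\min(n,R)}K_r\sigma_r\Big\rangle,$$
where the expectation is in the free truncated model on $[1,n]$. The Taylor coefficients of $\cosh$ are nonnegative, so by GKS this ratio is nondecreasing in $n$. Its logarithm has Cesàro limit $p_R$, and hence is always at most $p_R$. Sum over $R\le n<N$ and use $Z_R(R)=Z(R)$.

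(ii) Let $\ell=\sum_{r>R}K_r$, so that $R\ell\to b$. In a finite volume with plus boundary conditions, apply the identity
$$\sigma_x\sigma_y=(1-\sigma_x)(1-\sigma_y)+\sigma_x+\sigma_y-1$$
to every bond longer than $R$. It shows that the full model at zero field has a decreasing density with respect to the truncated model in field $2\ell$. By FKG, $m\le M_R(2\ell)$. Hence for fixed $t\ge2$, GKS and (F2) give
$$m\le M_R(t\ell)\le M(t\ell)\to m\qquad(R\to\infty).$$
By (F3), the functions $t\mapsto1/(1+M_R(t\ell))$ are holomorphic and bounded by $1$ on $\{\operatorname{Re}t>0\}$. Vitali's theorem therefore gives $M_R(t\ell)\to m$ for *every* $t>0$.

Now take the truncated model on $[1,N]$ with plus boundary conditions and field $h>0$, and restore the long bonds. Their total coupling is at least $N\ell$. Before they are restored, each has $\langle\sigma_x\sigma_y\rangle\ge M_R(h)^2$ by GKS. The lower bound in (1) gives, as $N\to\infty$,
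$$p(h)-p_R(h)\ge\ell M_R(h)^2.$$
Since $p(h)\le p+h$ and $p_R(h)\ge p_R$, the choice $h=t\ell$ yields
$$p-p_R\ge\ell\big(M_R(t\ell)^2-t\big).$$
Multiply by $R$, let $R\to\infty$, and then let $t\downarrow0$.

(iii) Cut $[1,nN]$ into $n$ intervals of length $N$. At most $n\min(r,N)$ bonds of length $r$ are cut. By the upper bound in (1), and by (2),
$$\log Z(nN)-n\log Z(N)\le n\sum_r\min(r,N)K_r\,g(r).$$
Divide by $n$, let $n\to\infty$, and apply (3). ∎

*Proof of Proposition A.* Fix an even integer $k\ge2$. By (iii),
$$\liminf_{j\to\infty}\,[D(k^{j+1})-D(k^j)]\le bm^2\log k.$$
So there is a sequence of values $R\to\infty$ along which, with $N=kR$,
$$D(N)-D(R)\le bm^2\log k+o(1).$$
We work along this sequence. Let $\sum^*$ denote the sum over $1\le x<y\le N$ with $y-x>R$. By (1), (i) and (ii),
$$
\begin{aligned}
\sum\nolimits^*K_{y-x}\langle\sigma_x\sigma_y\rangle_{[1,N]}
&\ge\log Z(N)-\log Z_R(N)\\
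&\ge(N-R)(p-p_R)-[D(N)-D(R)]\\
&\ge bm^2(k-1-\log k)-o(1).
\end{aligned}
$$
The upper bound supplied by (2) is a Riemann sum with exactly the same limit:
$$\sum\nolimits^*K_{y-x}\,g(y-x)=\sum_{R<r<N}(N-r)K_r\,g(r)\to bm^2\int_1^k\frac{k-s}{s^2}\,ds=bm^2(k-1-\log k).$$
Therefore
$$\sum\nolimits^*K_{y-x}\big[g(y-x)-\langle\sigma_x\sigma_y\rangle_{[1,N]}\big]\to0 .$$
Every bracket is nonnegative, and for large $R$ every coefficient satisfies $K_{y-x}\ge b/(2N^2)$. It follows that
$$\frac2{N^2}\sum\nolimits^*\langle\sigma_x\sigma_y\rangle_{[1,N]}=\frac2{N^2}\sum\nolimits^*g(y-x)+o(1)\to m^2(1-1/k)^2.$$
The remaining terms of $\langle S_{[1,N]}^2\rangle_{[1,N]}$ are nonnegative, and $k$ can be taken arbitrarily large. ∎

## 4. Renormalization: proof of Proposition B

### 4.1 The largest cluster

**Lemma 2.** *Fix $\beta_*<\infty$ and $\eta>0$, and let $m=m(\beta_*)$. There is $c>0$ such that, for all $\beta\le\beta_*$, all finite $I\subset\Lambda$ and all $j\ge1$,*
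$$\phi_{\Lambda,\beta}\big(\text{some union of at most $j$ clusters covers more than $(m+\eta)|I|$ sites of $I$}\big)\le2^{j+1}e^{-c|I|}.$$

*Proof.* Choose $h>0$ with $M(h)\le m+\eta/2$ at $\beta_*$. For $0\le t\le h$, GKS gives
$$\frac d{dt}\log\langle e^{tS_I}\rangle_\Lambda\le(m+\eta/2)|I|.$$
By Markov's inequality, $S_I>(m+\eta)|I|$ has probability at most $e^{-h\eta|I|/2}$.

Given an edge configuration in the stated event, $S_I>(m+\eta)|I|$ has conditional probability at least $2^{-j-1}$. Indeed, it suffices that the specified clusters receive the sign $+$ and that the others contribute a nonnegative total. Take $c=h\eta/2$. ∎

Define
$$u_\beta(N,\theta)=\phi_{[1,N],\beta}(\text{every cluster has fewer than $\theta N$ sites}).$$

**Lemma 3.**

(a) *If $\theta>m(\beta)$, then $u_\beta(N,\theta)\to1$ as $N\to\infty$.*

(b) *If $0<\theta<m(\beta)$, then $\liminf_{L\to\infty}u_\beta(2L,\theta)=0$.*

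*Proof.* Part (a) is Lemma 2 with $j=1$ and $I=\Lambda$.

For (b), let $a_1\ge a_2\ge\cdots$ be the cluster sizes divided by $N$, and write $m=m(\beta)$ and $u=u_\beta(N,\theta)$. Fix $j$ and $\eta$. Since $\sum_i a_i=1$,
$$\sum_ia_i^2\le a_1(a_1+\dots+a_j)+1/j.$$
By Lemma 2, $a_1+\dots+a_j\le m+\eta$ with probability $1-o(1)$. Using (F4), we get
$$N^{-2}\big\langle S_{[1,N]}^2\big\rangle_{[1,N]}=\mathbb E\sum_ia_i^2\le(m+\eta)\big[u\theta+(1-u)(m+\eta)\big]+1/j+o(1).$$
Let $u_0$ be the lower limit in (b). Apply Proposition A, then let $\eta\to0$ and $j\to\infty$. This gives $m^2\le m^2-m(m-\theta)u_0$, so $u_0=0$. ∎

At $\beta=\infty$, declare every edge with $J_{|x-y|}>0$ open. Then $u_\beta(N,\theta)$ is continuous in $\beta\in(0,\infty]$. With $m(\infty)=1$, Lemma 2 holds for $\beta_*=\infty$ because its event is empty. Lemma 3(b) holds for $\beta=\infty$ because $J_r>0$ for all large $r$, so long intervals are connected.

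### 4.2 One step

Let $\beta_*$ be as in Proposition B, and put $m=m(\beta_*)$. Since $2\beta_*Bm^2>1$, we can choose $\beta_0\in(0,\beta_*)$, $\eta\in(0,m/7)$, $\alpha>1$ and $r_0$ such that, with $\rho=m-3\eta$,
$$2\beta_0\rho^2J_r\ge\alpha/r^2\qquad(r\ge r_0). \tag{4}$$
Note that $2\rho>m+\eta$. Let $c$ be given by Lemma 2, and fix an integer $d\ge2$ with
$$4\sum_{s\ge d}(8/s)^\alpha\le1/16. \tag{5}$$

**Lemma 4.** *Let $\beta_0\le\beta<\beta_*$, $m-\eta\le\theta\le1$, $L\ge r_0$ and $n\ge d+3$. With $u=u_\beta(2L,\theta)$,*
$$u_\beta(nL,\theta-2d/n)\le\frac u{16}+n^2u^2+8ne^{-cL}.$$

*Proof.* Cut $[1,nL]$ into *cells* $I_1,\dots,I_n$ of length $L$, and call $W_i=I_i\cup I_{i+1}$ a *window*. Let $C_i$ be the largest cluster of the configuration restricted to $W_i$, with ties broken by a fixed rule. Call $W_i$ *bad* if $|C_i|<2\theta L$, and *good* otherwise.

By (F4), a window is bad with probability at most $u$, and two disjoint windows are both bad with probability at most $u^2$. Together with Lemma 2, this shows that outside an event of probability at most $n^2u^2+8ne^{-cL}$:

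- **(G1)** no two disjoint windows are bad;
- **(G2)** no union of at most two clusters covers more than $(m+\eta)L$ sites of a cell.

*Gluing good windows.* Assume (G1) and (G2). If $W_i$ is good, then $C_i$ has at least $2\theta L-(m+\eta)L\ge\rho L$ sites in each of its two cells. If $W_{i+1}$ is also good, then $C_i$ and $C_{i+1}$ intersect, by (G2) and $2\rho>m+\eta$.

Consequently, suppose that $k\ge2$ consecutive cells contain no bad window. Then the union of the corresponding $C_i$ is connected and has at least $\rho L$ sites in each of these cells. Counting disjoint windows, it has at least $(k-1)\theta L$ sites in total.

*How a large cluster can fail to exist.* Suppose in addition that every cluster has fewer than $(\theta n-2d)L$ sites, and hence fewer than $(n-2d)\theta L$. Then some window $W_i$ is bad. By (G1), there is no bad window within the $i-1$ cells to its left, or within the $n-i-1$ cells to its right. Put
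$$A_i=\bigcup_{j\le i-2}C_j,\qquad A_i'=\bigcup_{j\ge i+2}C_j,\qquad s_i=\min(i-1,\,n-i-1).$$
If $s_i<d$, the longer side gives a cluster with at least $(n-d-2)\theta L$ sites. If $s_i\ge d$ and an open edge joins $A_i$ to $A_i'$, there is a cluster with at least $(n-4)\theta L$ sites. Both are excluded, since $d\ge2$. So for some $i$ with $s_i\ge d$, the following event $F_i$ occurs:

1. $W_i$ is bad;
2. each of $A_i$ and $A_i'$ is connected by open edges inside windows, and has at least $\rho L$ sites in every cell on its side of $W_i$;
3. all edges between $A_i$ and $A_i'$ are closed.

*The probability of $F_i$.* Reveal the edges inside windows. This determines $A_i$, $A_i'$ and conditions 1 and 2, and reveals no edge between $A_i$ and $A_i'$. Then reveal all other edges except those between $A_i$ and $A_i'$.

If condition 2 holds, the unrevealed edges can change the number of clusters by at most one. The conditional probability that they are all closed is therefore at most twice its value under the product measure. With $s=s_i$, it is at most
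$$2\exp\Big(-2\beta\sum_{x\in A_i,\,y\in A_i'}J_{y-x}\Big)\le2\exp\Big(-\alpha\sum_{k,k'=1}^{s}\frac1{(k+k'+2)^2}\Big)\le2(8/s)^\alpha.$$
The first inequality uses (4): distances between $I_{i-k}$ and $I_{i+1+k'}$ lie between $2L$ and $(k+k'+2)L$. For the second, the double sum is at least the corresponding integral over $[1,s+1]^2$, which equals $\log\frac{(s+4)^2}{8(s+2)}\ge\log\frac s8$.

Thus $F_i$ has probability at most $2u(8/s_i)^\alpha$. Each value of $s_i$ occurs for at most two indices $i$. By (5), the sum over $i$ with $s_i\ge d$ is at most $u/16$. ∎

### 4.3 Iteration

*Proof of Proposition B.* Choose $j_0$ so large that $2^{j_0}\ge\max(d+3,\,r_0,\,8d/\eta)$ and
$$2^{-j}+8\cdot16^je^{-c2^j}\le1/16\qquad(j\ge j_0).$$
Put $\theta_{j_0}=m-\eta/2$. By Lemma 3(b), there is $L_{j_0}\ge2^{j_0}$ with
$$u_{\beta_*}(2L_{j_0},\theta_{j_0})<8^{-j_0}.$$
By continuity, the same inequality holds at some $\beta\in(\beta_0,\beta_*)$. Fix this $\beta$ and define
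$$L_{j+1}=2^{j-1}L_j,\qquad\theta_{j+1}=\theta_j-2d\,2^{-j},\qquad u_j=u_\beta(2L_j,\theta_j).$$
Then $L_j\ge2^j$ and $\theta_j\ge m-\eta$ for all $j\ge j_0$. If $u_j\le8^{-j}$, Lemma 4 with $n=2^j$ gives
$$u_{j+1}\le8^{-j}\Big(\frac1{16}+2^{-j}+8\cdot16^je^{-c2^j}\Big)\le8^{-j-1}.$$
By induction, $u_\beta(2L_j,m-\eta)\le u_j\to0$. Lemma 3(a) now forces $m(\beta)\ge m-\eta>0$. ∎

## 5. Energy and entropy: proof of Proposition C

We follow Thouless [3] and Simon and Sokal [6], and reverse the spins in an interval. The pointwise ergodic theorem lets us recover the endpoints of the interval from the reversed configuration, so no rate of clustering is needed.

Let $\mu$ be the zero-field plus state, suppose $m>0$, and fix $\varepsilon\in(0,1/4)$. Define the walk $Y$ on $\mathbb Z$ by $Y(0)=0$ and $Y(x)-Y(x-1)=\sigma_x$. By the ergodic theorem, there is an integer $k$ such that each event
$$E_a=\{Y(a-r)<Y(a)<Y(a+r)\text{ for all }r\ge k\}$$
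has probability at least $1-\varepsilon$. Let
$$P=\{k,2k,\dots,nk\},\qquad P'=\{(n+1)k,\dots,2nk\}.$$
For $a\in P$ and $a'\in P'$, let $T_{a,a'}$ be the image of $E=E_a\cap E_{a'}$ under reversal of the spins in $(a,a']$. On $T_{a,a'}$, the point $a$ is the unique maximizer of $Y$ on $P$, and $a'$ is the unique minimizer of $Y$ on $P'$. The $n^2$ events $T_{a,a'}$ are therefore disjoint.

By the Gibbs property,
$$\mu(T_{a,a'})=\int_Ee^{-H}\,d\mu,\qquad H=2\sum_{x\in(a,a'],\ y\notin(a,a']}K_{|x-y|}\sigma_x\sigma_y.$$
The sum contains at most $2\min(r,2nk)$ bonds of length $r$. Since $\mu(E)\ge1-2\varepsilon$, each such bond has $\int_E\sigma_x\sigma_y\,d\mu\le g(r)+2\varepsilon$. By (3), as $n\to\infty$,
$$\int_EH\,d\mu\le U_n:=4\sum_r\min(r,2nk)K_r\big(g(r)+2\varepsilon\big)=\big(4b(m^2+2\varepsilon)+o(1)\big)\log n.$$
Jensen's inequality for $\mu(\cdot\mid E)$ gives $\mu(T_{a,a'})\ge\frac12e^{-U_n/(1-2\varepsilon)}$. Summing over the disjoint events,
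$$1\ge\tfrac12n^2e^{-U_n/(1-2\varepsilon)}.$$
Letting $n\to\infty$ gives $4b(m^2+2\varepsilon)\ge2(1-2\varepsilon)$. Letting $\varepsilon\to0$ gives $2\beta Bm^2\ge1$. ∎
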